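# Unequal decay lengths are necessary and sufficient for stable single-morphogen patterns with a monostable passive membrane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a morphogen that is produced inside cells, degraded on both sides of their membranes and exchanged by passive transport. We prove that some permeability law with monostable well-mixed kinetics supports exponentially stable stripes if and only if the intracellular and extracellular decay lengths differ. The two diffusivities may be equal. A Turing instability is possible under a stricter condition: the compartment with faster diffusion must have the longer decay length. In that regime we give an explicit law for which generic solutions approach nonuniform steady states. With regulated production, stable stripes exist for all diffusivities and degradation rates.

## 1. Introduction

How a uniform tissue acquires a persistent spatial pattern is a basic question of morphogenesis. Turing's answer [1] uses two chemicals with different diffusivities. One chemical in a homogeneous medium is not enough, because a scalar reaction–diffusion equation has no stable nonuniform steady state in a convex domain with zero-flux boundaries [2,3].

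Tissue structure can replace the second chemical. Single-morphogen patterns have been reported in cell lattices [4], mechanochemical models [5] and nonlinearly coupled layers [6]. Building on the mean-field description in [7], Valdés López, Hernández and Herrera-Hernández [8] split one morphogen into an intracellular and an extracellular field. They wrote down the Turing inequalities for this system and simulated three examples, with diffusivity ratios 200, 100 and 25.

That work leaves two issues open. Its patterns are numerical, and a linear instability does not guarantee a lasting pattern [9]. Its examples also require one molecule to move much faster on one side of the membrane than on the other.

We therefore ask how different the two compartments must be for a passive membrane to sustain a stable pattern. We show that, for monostable kinetics, the answer depends only on their decay lengths. Any mismatch suffices, even when no membrane law can produce a Turing instability.

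## 2. Exact conditions for stable patterns with a single morphogen

Let $u$ and $v$ be the intracellular and extracellular concentrations. The transport model of [8] is

$$
u_t=d\nabla^2u+\alpha-au-\Lambda(u,v),\qquad v_t=D\nabla^2v-bv+\Lambda(u,v), \tag{1}
$$

with positive constants $d,D,a,b,\alpha$ and zero-flux boundary conditions. The domain $\Omega$ is bounded and connected, of any dimension, and is either smooth or a box.

The flux is *passive* if $\Lambda=P(u,v)(u-v)$ with a smooth permeability $P>0$. The model is *monostable* if its well-mixed kinetics has a linearly stable steady state that attracts all nonnegative solutions. Stability of patterns refers to the uniform norm. We use the standard theory of semilinear parabolic equations [10,11]: smoothing, linearized stability, stable manifolds and the invariance principle.

The decay lengths are $\ell_i=\sqrt{d/a}$ and $\ell_o=\sqrt{D/b}$. Put

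$$
X(\mu)=a+d\mu,\qquad Y(\mu)=b+D\mu,\qquad \delta=DX-dY=aD-bd=ab(\ell_o^2-\ell_i^2).
$$

Let $0=\mu_0<\mu_1\le\cdots$ be the Neumann eigenvalues of $-\nabla^2$, with real orthonormal eigenfunctions $\xi_j$. A function of $\mu$ acts on a field by multiplying its $j$th coefficient by the value at $\mu_j$.

At a uniform steady state, let $p=\partial_u\Lambda$ and $q=-\partial_v\Lambda$. A mode with squared wavenumber $\mu$ has growth rates given by

$$
\lambda^2+C(\mu)\lambda+K(\mu)=0,\qquad C=X+Y+p+q,\quad K=XY+pY+qX. \tag{2}
$$

A Turing instability means linear stability at $\mu=0$ and growth at some $\mu>0$.

### Turing patterns

**Theorem 1.**

(i) For any $C^1$ flux, a Turing instability requires

$$
(D-d)(\ell_o-\ell_i)>0. \tag{3}
$$

(ii) Suppose that (3) holds and that

$$
dD\mu_1\frac{a-b}{D-d}<ab. \tag{4}
$$

Then there is a passive monostable law whose uniform state is Turing unstable on $\Omega$. For this law, every solution outside a meagre set of continuous initial data approaches the set of nonuniform steady states. That set contains a nonempty compact Lyapunov-stable subset.

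Condition (4) holds on every sufficiently dilated domain, so (3) is the exact condition for a Turing instability to be possible. If $(D-d)(b-a)\ge0$, as in both transport examples of [8], then (4) holds on every domain.

*Proof of (i).* Stability at $\mu=0$ gives $C(0)>0$ and $K(0)>0$. Since $C$ increases, growth requires $K(\mu)<0$ for some $\mu>0$. Both roots of $K$ are then positive, so $K'(0)<0$ and

$$
K(-a/d)=-p\delta/d>0,\qquad K(-b/D)=q\delta/D>0.
$$

In particular $\delta\neq0$. If $\delta>0$, then $q>0$, and $K'(0)=D\,C(0)-(D-d)(b+q)<0$ gives $D>d$. If $\delta<0$, then $p>0$, and $K'(0)=d\,C(0)+(D-d)(a+p)<0$ gives $D<d$. ∎

Adding the linearized equations shows that a growing mode is proportional to $(\lambda+Y,-\lambda-X)$. Its two components are thus out of phase, which corrects the in-phase description in [8].

*Proof of (ii).* Assume $D>d$, so that $\delta>0$. Condition (4) is exactly what allows a choice of $q$ with

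$$
q>\frac{db(b+D\mu_1)}{\delta},\qquad q(a-b)<b^2.
$$

Define $W=X+q+qX/Y$ and $H=1-X/Y$. We have

$$
W(\mu)-W(0)=d\mu-\frac{q\delta\mu}{bY(\mu)},
$$

so $W(\mu_1)<W(0)$. Also $Y+qH>0$ for $\mu\ge0$, because $Y^2+q(Y-X)$ is increasing and positive at $0$. Choose $\gamma\in(W(\mu_1),W(0))$ different from every $W(\mu_j)$.

Let $u^*>v^*>0$ be the steady state for the linear flux $q(u-v)$. Take a smooth $\zeta:\mathbb R\to[0,1]$ that vanishes below $(u^*-v^*)/4$ and equals $1$ above $(u^*-v^*)/2$. Set

$$
\Lambda=q(u-v)-\zeta(u-v)\,g(u-u^*),\qquad g(s)=\gamma\varepsilon\tanh(s/\varepsilon). \tag{5}
$$

For $D<d$, replace the last term by $+\zeta(u-v)\,g(v-v^*)$ and exchange the roles of the compartments throughout.

The law (5) is passive for small $\varepsilon$. Its linear part generates a positive, exponentially decaying semigroup, and its nonlinear part is bounded by $\gamma\varepsilon$. Hence all solutions are global, have precompact orbits, and eventually stay within $O(\varepsilon)$ of $(u^*,v^*)$, where $\zeta=1$. The same bounds hold with $\zeta$ replaced by $1$.

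Where $\zeta=1$, the variables $\phi=u-u^*$ and $r=v-v^*+(X/Y)\phi$ satisfy

$$
\phi_t=-W\phi+g(\phi)+qr,\qquad r_t=-Yr-H\phi_t.
$$

Let $G(s)=\int_0^sg$ and $\kappa=Y/(2Y+qH)\in(0,1)$. With the $L^2$ inner product, define

$$
\mathcal V=\tfrac12\langle W\phi,\phi\rangle-\int_\Omega G(\phi)+\tfrac{q^2}{2}\langle(\kappa/Y)r,r\rangle .
$$

Since $q-q^2\kappa H/Y=2q\kappa$, differentiation gives

$$
\frac{d\mathcal V}{dt}=-\|\phi_t-q\kappa r\|^2-q^2\langle\kappa(1-\kappa)r,r\rangle .
$$

The right side vanishes only at steady states, so every solution approaches the set of steady states.

A uniform steady state satisfies $W(0)\phi=g(\phi)$. This forces $\phi=0$, since $\gamma<W(0)$. At this state, (2) has

$$
K=Y(W-\gamma),\qquad C(0)>b+qH(0)>0.
$$

The model is therefore monostable, and the uniform state is hyperbolic and unstable on $\Omega$. It is isolated and limit sets are connected. So each solution either converges to it or approaches the set of nonuniform steady states.

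The data of the first kind lie in the preimages of the local stable manifold under the integer-time maps. This manifold has finite positive codimension. The derivatives of those maps have dense range, by backward uniqueness for the adjoint equation [10]. By transversality each preimage is nowhere dense, so their union is meagre.

Finally, $\mathcal V$ attains its minimum, because $W\ge X$ and $G$ grows linearly. The minimizers form a compact set $\mathcal M$ of steady states. The minimum is negative because $W(\mu_1)<\gamma$, whereas $\mathcal V\ge0$ on uniform states. Thus $\mathcal M$ contains only nonuniform states.

Suppose that solutions starting arbitrarily near $\mathcal M$ reached a fixed small distance from it. Their first exit times would tend to infinity, and their values of $\mathcal V$ at time $1$ would tend to the minimum. By compactness, their exit points would accumulate at a minimizer. This contradiction proves that $\mathcal M$ is stable. ∎

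### Stable stripes beyond the Turing regime

Condition (3) excludes equal diffusivities, but stable patterns do not require it. Consider a box $\Omega=(0,L)\times\Omega'$ with first coordinate $x$; intervals are included. For an integer $N\ge1$, put

$$
k=N\pi/L,\qquad h=L/N,\qquad X_k=X(k^2),\qquad Y_k=Y(k^2).
$$

Fix $P_0>0$, and let $Z^*=(u^*,v^*)^T$ be the steady state for the linear flux $P_0(u-v)$.

**Theorem 2.**

(i) If $\ell_i=\ell_o$ and the law is passive and monostable, then every nonnegative steady state of (1) is uniform, on every domain.

(ii) If $\ell_i\ne\ell_o$, take any box, any $N\ge1$ and any

$$
0<\eta<\min\left\{\frac{u^*-v^*}{X_k+Y_k},\ \frac{bv^*}{X_kY_k}\right\}. \tag{6}
$$

Then there is a passive monostable law for which (1) has an exponentially stable steady state, as close as desired to

$$
\big(u^*+\eta Y_k\cos kx,\ \ v^*-\eta X_k\cos kx\big).
$$

In particular, (ii) applies when $d=D$ and $a\ne b$. The contrast need not be small: for small $P_0$, the relative amplitude of $v$ can approach $b/(b+Dk^2)$.

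*Proof of (i).* When $\delta=0$, adding the steady equations gives

$$
\ell_i^2\nabla^2(au+bv)=au+bv-\alpha .
$$

Hence $au+bv\equiv\alpha$. It follows that $0\le u\le\alpha/a$ and $d\nabla^2u+F_0(u)=0$, where

$$
F_0(u)=\alpha-au-\Lambda\big(u,(\alpha-au)/b\big).
$$

Passivity gives $F_0(0)>0>F_0(\alpha/a)$. The zeros of $F_0$ are uniform steady states, so there is exactly one, $\bar u$. Therefore $d\int|\nabla u|^2=\int(u-\bar u)F_0(u)\le0$, and the state is uniform. ∎

The idea behind (ii) is as follows. The slope of a stripe is a neutral mode of the linearized problem with Dirichlet conditions, and for one field this forces the Neumann problem to be unstable. With two compartments, a steep response at the extreme concentrations can pin one combination of the fields while the total flux at the boundary stays zero. The two conditions together are strictly more stabilizing than Dirichlet conditions, just as a clamped beam is stiffer than a hinged one.

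*Proof of (ii).* Write $\Lambda=P_0(u-v)+f$, $Z=(u,v)^T$ and $\mathbf D=\operatorname{diag}(d,D)$. Then (1) reads

$$
Z_t=\mathbf D\nabla^2Z+J_0(Z-Z^*)-e\,f(Z),\qquad
J_0=\begin{pmatrix}-a-P_0&P_0\\P_0&-b-P_0\end{pmatrix},\quad e=\begin{pmatrix}1\\-1\end{pmatrix}. \tag{7}
$$

We first construct the linearization at the pattern, and then $f$.

**Step 1: a convex dispersion function.** For a row vector $c_0$, put

$$
J=J_0-ec_0,\qquad B(\lambda,\mu)=\lambda I+\mu\mathbf D-J,\qquad w(\lambda,\mu)=\operatorname{adj}(B)\,e .
$$

Write $\det B=\lambda^2+C\lambda+K$. We choose $c_0$, a row vector $n$ and constants $\sigma,\tau\ge0$ with three properties:

- **(A)** $nw=(1+\sigma\lambda)(1+\tau\mu)$.
- **(B)** $M=K/(1+\tau\mu)$ is strictly convex on $[0,\infty)$, with $M(k^2)=0$ and $M'(k^2)\ge0$.
- **(C)** Either $C(0)>0$, or else $\sigma>0$, $\tau=0$ and $C(k^2)>0$.

With $c_0=(p-P_0,\,P_0-q)$, the functions $C$ and $K$ are those of (2), and $w=(\lambda+Y,-\lambda-X)^T$.

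If $(D-d)\delta>0$, take

$$
p=-X_k-\frac{dX_kY_k}{\delta},\quad q=-Y_k+\frac{DX_kY_k}{\delta},\quad n=-\frac{(d,D)}{\delta},\quad \sigma=\frac{D-d}{\delta},\quad\tau=0 .
$$

Then (A) holds, $M=dD(\mu-k^2)^2$, and $C(k^2)=\sigma X_kY_k>0$.

If $(D-d)\delta\le0$, then $b-a$ is nonzero and has the sign of $-\delta$. Take

$$
q=-p=\frac{X_kY_k}{Y_k-X_k},\qquad n=\frac{(1,1)}{b-a},\qquad\sigma=0,\qquad\tau=\frac{D-d}{b-a}\ge0 .
$$

Then (A) holds, $C=X+Y>0$, and $M$ is $XY/(1+\tau\mu)$ minus its value at $k^2$. Moreover,

$$
M'=\frac{(b-a)\,[-\delta Y+DX(Y-X)]}{(Y-X)^2}>0,\qquad M''=\frac{2\delta^2}{(b-a)^2(1+\tau\mu)^3}>0 .
$$

The first inequality holds because both terms in the bracket have the sign of $b-a$. The second shows that the mismatch of decay lengths supplies the strict convexity.

**Step 2: pinning makes the linear problem stable.** For $y,z\in H^1(\Omega)$, define

$$
\langle y,z\rangle_*=\sum_{m=0}^N\nu_m\int_{\{x=mh\}}y\bar z,
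$$

where $\nu_0=\nu_N=1$ and the other $\nu_m$ equal $2$. Write $y_j$ for the Neumann coefficients of $y$.

**Lemma.** Let $S$ be a continuous function on $[0,\infty)$ that is bounded below by an affine function of positive slope. Suppose that, for some $s\ge0$, $S(\mu)\ge s(\mu-k^2)$, with strict inequality for $\mu\ne k^2$. Then for all large $\beta$,

$$
\sum_jS(\mu_j)|y_j|^2+\beta\|y\|_*^2>0\qquad\text{for all }0\ne y\in H^1(\Omega).
$$

*Proof.* Otherwise there are $L^2$-normalized functions violating the inequality along a sequence $\beta\to\infty$. They are bounded in $H^1$, and their traces on the planes $x=mh$ tend to zero. A weak limit $y$ has unit norm and vanishes on these planes. By Fatou's lemma, $\sum S(\mu_j)|y_j|^2\le0$.

Poincaré's inequality on each slab of width $h=\pi/k$ gives $\sum(\mu_j-k^2)|y_j|^2\ge0$. Hence

$$
\sum_j\big[S(\mu_j)-s(\mu_j-k^2)\big]|y_j|^2\le0,
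$$

so $y$ is a Neumann eigenfunction with eigenvalue $k^2$. Write $y=\sum_m z_m\cos(m\pi x/L)$. The functions $z_m$ belong to distinct transverse eigenspaces. Since $y$ vanishes at $x=0$, they all vanish, which is a contradiction. ∎

By (B), the lemma applies to $M$ with $s=M'(k^2)$. In the second alternative of (C), it also applies to $C$ with $s=d+D$. Fix $\beta$ large, and consider the following form on $H^1(\Omega;\mathbb C^2)$:

$$
\mathfrak a_0(\Phi,\Psi)=\int_\Omega\big(\mathbf D\nabla\Phi\cdot\nabla\bar\Psi-J\Phi\cdot\bar\Psi\big)+\beta\langle n\Phi,e^T\Psi\rangle_* .
$$

We claim that $\lambda\langle\Phi,\cdot\rangle+\mathfrak a_0(\Phi,\cdot)=0$ has no nonzero solution with $\operatorname{Re}\lambda\ge0$.

Suppose it has one, and let $y=n\Phi$. In coefficients, the equation is

$$
B(\lambda,\mu_j)\Phi_j+\beta e\langle y,\xi_j\rangle_*=0. \tag{8}
$$

If $y=0$, then $\Phi_j\in\ker B$. By (A), $nw\ne0$. Thus $B\ne0$, and a nontrivial kernel is spanned by $w$. Then $n\Phi_j=0$ forces $\Phi_j=0$ for every $j$. So $y\ne0$.

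Multiply (8) by $\bar y_j\,n\operatorname{adj}(B)/(1+\tau\mu_j)$ and sum over $j$. The trace terms converge because the expansion of $y$ converges in $H^1$, and the sums multiplying $\lambda$ and $\lambda^2$ converge for the same reason. The remaining sum therefore converges too. We obtain $m_2\lambda^2+m_1\lambda+m_0=0$, where

$$
m_2=\sum_j\frac{|y_j|^2}{1+\tau\mu_j},\qquad
m_1=\sum_j\frac{C(\mu_j)|y_j|^2}{1+\tau\mu_j}+\sigma\beta\|y\|_*^2,\qquad
m_0=\sum_jM(\mu_j)|y_j|^2+\beta\|y\|_*^2 .
$$

All three coefficients are positive, by (C) and the lemma. Hence $\operatorname{Re}\lambda<0$, which proves the claim.

**Step 3: smooth coefficients with a neutral Dirichlet mode.** On $[0,h]$, choose two smooth functions that are symmetric about $h/2$:

- $\rho_\varepsilon\ge0$ is supported in $[\varepsilon,2\varepsilon]\cup[h-2\varepsilon,h-\varepsilon]$ and has unit mass on each piece.
- $\chi_\varepsilon$ takes values in $[0,1]$, equals $1$ for $|x-h/2|\le\varepsilon$, and vanishes for $|x-h/2|\ge2\varepsilon$.

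With a real parameter $\vartheta$, set

$$
c(x)=(1-\chi_\varepsilon)(c_0+\vartheta n)+\beta\rho_\varepsilon n .
$$

We seek a symmetric solution of

$$
\mathbf D\Phi''+(J_0-ec)\Phi=0,\qquad\Phi(0)=\Phi(h)=0. \tag{9}
$$

Work in the symmetric subspaces of $H_0^1$ and $H^{-1}$. The operator $\mathbf D\partial_x^2+J$ is Fredholm of index zero and acts on $\sin mkx$ as $-B(0,m^2k^2)$. By (B), its kernel is spanned by

$$
\Phi^0=w_0\sin kx,\qquad w_0=w(0,k^2).
$$

The $\vartheta$-derivative of the unperturbed equation at $\Phi^0$ is a nonzero multiple of $e\sin kx$. This is not in the range, since $B(0,k^2)z=e$ would imply $w_0=K(k^2)z=0$.

Multiplication by $\chi_\varepsilon$ or $\rho_\varepsilon$ has norm $O(\varepsilon)$ from $H_0^1$ to $H^{-1}$, because $|\Phi(x)|^2\le\min(x,h-x)\|\Phi'\|^2$. Apply the implicit function theorem, with these operators as parameters and $\Phi-\Phi^0$ orthogonal to $\Phi^0$. It yields solutions of (9) with $\vartheta_\varepsilon\to0$ and $\Phi_\varepsilon\to\Phi^0$ in $H^1$.

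Since $\|\rho_\varepsilon\Phi_\varepsilon\|_{L^1}=O(\sqrt\varepsilon)$, equation (9) gives convergence of the second derivatives in $L^1$. Thus $\Phi_\varepsilon\to\Phi^0$ in $C^1$. For any fixed row vector $l$ with $lw_0\ne0$, it follows that

$$
l\Phi_\varepsilon\ \text{ has no zero in }(0,h)\text{ when }\varepsilon\text{ is small}. \tag{10}
$$

Extend $c$ periodically to $[0,L]$. Let $\mathfrak a_\varepsilon$ be the Neumann form of $-\mathbf D\nabla^2-J_0+ec(x)$ on $\Omega$. The embedding $H^1(\Omega)\subset C^{1/2}([0,L];L^2(\Omega'))$ shows that $\mathfrak a_\varepsilon\to\mathfrak a_0$ in norm. The trace inequality then gives uniform constants $c_1,c_2>0$ such that

$$
\operatorname{Re}\mathfrak a_\varepsilon(\Phi,\Phi)\ge c_1\|\Phi\|_{H^1}^2-c_2\|\Phi\|^2 .
$$

Suppose that $\mathbf D\nabla^2+J_0-ec(x)$ had eigenvalues with nonnegative real part along a sequence $\varepsilon\to0$. The normalized eigenfunctions would be bounded in $H^1$, and so the eigenvalues would be bounded. A subsequence would converge to a solution excluded in Step 2. This operator is sectorial with compact resolvent, so its spectral bound is negative for small $\varepsilon$.

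**Step 4: the membrane law.** On $[0,h]$, define

$$
\hat Z(x)=Z^*-\eta k\int_{h/2}^x\Phi_\varepsilon,\qquad F(x)=\int_{h/2}^xc\hat Z' .
$$

Then $\hat Z'=0$ at both ends, and $\hat Z\to Z^*+\eta w_0\cos kx$ in $C^2$. Also

$$
\mathbf D\hat Z''+J_0(\hat Z-Z^*)=eF. \tag{11}
$$

Indeed, the two sides have the same derivative by (9), and both vanish at $h/2$ by symmetry.

By (A) and (10), $n\hat Z$ is strictly monotone. For $z$ in the corresponding strip of the concentration plane, define $x=x(z)$ by $n\hat Z(x)=nz$. Set

$$
\tilde f(z)=F(x)+c(x)\big(z-\hat Z(x)\big).
$$

Since $F'=c\hat Z'$, we have $\tilde f(\hat Z)=F$ and $\nabla\tilde f(\hat Z)=c$. For the same reason, $\tilde f$ is affine wherever $c$ is constant. It is therefore affine near both edges of the strip and extends smoothly to the plane. It vanishes on the central strip $|x(z)-h/2|\le\varepsilon$.

Consider two lines through $Z^*$:

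- The line $\mathcal N$ on which $J_0(Z-Z^*)$ is parallel to $e$. It is $au+bv=\alpha$, and it is not parallel to $w_0$ because $aY_k-bX_k=\delta k^2\ne0$.
- An eigenline $\mathcal E$ of the symmetric matrix $J_0$, chosen not parallel to $w_0$.

By (10), the arc $\hat Z([0,h])$ meets these lines only at $Z^*$.

On the arc, (11) shows that $\tilde\Lambda=P_0(u-v)+\tilde f$ equals $b\hat v-D\hat v''$. This tends to $bv^*-\eta X_kY_k\cos kx$. So (6) ensures that $u>v>0$ and $\tilde\Lambda>0$ on the arc for small $\varepsilon$. Fix such an $\varepsilon$.

Choose a smooth, compactly supported cutoff $0\le\zeta\le1$ that equals $1$ near $\{\hat Z(x):|x-h/2|\ge\varepsilon/2\}$. Take its support disjoint from $\mathcal N\cup\mathcal E$ and inside the region where $u>v>0$ and $\tilde\Lambda>0$. Put $f=\zeta\tilde f$. The permeability is then

$$
P=(1-\zeta)P_0+\zeta\frac{\tilde\Lambda}{u-v}>0,
$$

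so the law is passive.

We have $f=\tilde f$ near the whole arc. By (11), repeated even reflection of $\hat Z$ gives a steady state on $\Omega$. Its linearization is the operator of Step 3, so it is exponentially stable.

It remains to prove monostability. Every uniform steady state lies on $\mathcal N$, where $f=0$, and so equals $Z^*$. This state is linearly stable because $f$ vanishes near it and $J_0$ is negative definite. Well-mixed orbits are bounded because $f$ is bounded. A periodic orbit would surround $Z^*$ and cross $\mathcal E$. This is impossible, since $\mathcal E$ is invariant and its orbits converge to $Z^*$. By the Poincaré–Bendixson theorem, every well-mixed orbit converges to $Z^*$. ∎

### Regulated production

The second mechanism of [8] has a linear membrane and a concentration-dependent production rate:

$$
u_t=d\nabla^2u+R(u,v)-au-\Gamma(u-v),\qquad v_t=D\nabla^2v-bv+\Gamma(u-v). \tag{12}
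$$

Here the compartments need not differ in their diffusion or degradation constants.

**Theorem 3.** For all positive $d,D,a,b,\Gamma$, every box and every $N\ge1$, there is a smooth, bounded, positive $R$ for which (12) is monostable and has an exponentially stable steady state with $N$ monotone segments in $x$.

*Proof.* Fix $\alpha>0$ and write $R=\alpha-f$. Then (12) has the form (7), with $P_0=\Gamma$ and $e=(1,0)^T$. Take $c_0=(0,c_*)$, where $\Gamma(\Gamma-c_*)=(X_k+\Gamma)(Y_k+\Gamma)$. This gives

$$
w=(\lambda+Y+\Gamma,\ \Gamma)^T,\qquad C=X+Y+2\Gamma,\qquad K=(X+\Gamma)(Y+\Gamma)-(X_k+\Gamma)(Y_k+\Gamma).
$$

Properties (A)–(C) hold with $n=(0,1/\Gamma)$ and $\sigma=\tau=0$, so Steps 2 and 3 apply unchanged.

In Step 4, $\mathcal N$ is now the line $\Gamma u=(b+\Gamma)v$. It is not parallel to $w_0$, because $\Gamma(Y_k+\Gamma)-(b+\Gamma)\Gamma=\Gamma Dk^2\ne0$. By (11), $F$ converges uniformly, as $\varepsilon\to0$, to a function of size $O(\eta)$. Choosing first $\eta$ and then $\varepsilon$ small makes $u$, $v$ and $\alpha-\tilde f$ positive on the arc. With the cutoff supported where these inequalities hold, $R$ is positive everywhere. The rest of Step 4 is unchanged. ∎

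### Relation to earlier work

The closest single-morphogen studies [6,8] combine linear analysis at uniform states with simulation. Theorems 1–3 establish nonlinear stability, give conditions that do not depend on the flux law, and remove the need for unequal diffusivities.

For multi-species chemistry, Vastano et al. [12] found patterns with equal diffusivities numerically. Ninomiya [13] gave an example in which equal diffusion destabilizes a stable equilibrium. Theorem 2 concerns stable patterns under the constraints of (1), where production is constant, degradation is linear and transport always runs downhill.

Several ingredients have precedents. The functional $\mathcal V$ adapts Lyapunov constructions for mass-conserving [14] and FitzHugh–Nagumo systems [15]. The combination $du+Dv$ is the mass-redistribution potential used in [16]. Nonconstant local minimizers are known for fourth-order energies [17], which resemble the quadratic form $m_0$. Designing a nonlinearity from a prescribed profile or linearization appears in [18,19].

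## 3. Conclusions

For a single morphogen with monostable kinetics, a passive membrane can sustain stable stripes exactly when the two decay lengths differ. A difference in degradation rates alone is enough. A Turing instability requires in addition that the faster compartment have the longer decay length. On large enough domains, the law (5) then carries generic initial data to nonuniform steady states. When (3) fails, the stripes of Theorem 2 coexist with a stable uniform state and need a finite stimulus to form.

These results identify the tissue parameters for which some law works. They do not prove stability for the particular Hill laws simulated in [8], and the laws of Theorems 2 and 3 vary steeply over narrow concentration ranges. Extending those two theorems beyond boxes, and finding the least steepness they need, remain open problems.

## Data availability

The work is analytical and uses no data or simulations.
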